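# Every highest weight category over ℚ is a category of perverse sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every highest weight category over ℚ with finitely many simple objects is the category of perverse sheaves on a compact Whitney stratified space with highly connected strata. The strata can be taken even-dimensional, and the perversity middle, exactly when the category has a duality fixing its simple objects. We give a category that arises in this way but from no complex algebraic variety. We also answer, negatively, Treumann's finite presentation question for stacks of type P.

## 1. Introduction

What kind of category is the category of perverse sheaves on a stratified space? This question motivates Treumann's paper [T], and the known general answers go from spaces to algebras.

* MacPherson and Vilonen [MV] described how the category changes when a closed stratum is added. Gelfand, MacPherson and Vilonen [GMV] obtained finitely presented algebras in the complex algebraic case.
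* Following Mirollo and Vilonen [MiV], Treumann showed that finitely many 2-connected strata give a finite-dimensional algebra. Cipriani and Woolf [CW1] proved this for strata with finite fundamental groups, over any field and for any perversity.
* Under further hypotheses one gets a highest weight category in the sense of Cline, Parshall and Scott [CPS]; see [MiV, PS, BGS]. Recent criteria are due to Bodzenta and Bondal [BB] and to Cipriani and Woolf [CW2].

In the other direction, particular highest weight categories, such as regular blocks of category 𝒪, have well-known geometric realizations. Dlab and Ringel [DR2] showed that all quasi-hereditary algebras arise by iterating an algebraic form of the MacPherson–Vilonen construction (see also [V]), but this does not produce a space. To my knowledge no general realization theorem was known. We prove one.

Throughout, a highest weight category over a field $k$ has finitely many simple objects $L_1,\dots,L_n$, listed from highest to lowest, each with endomorphism ring $k$.

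**Theorem A.** *Let $\mathcal A$ be a highest weight category over $\mathbb Q$ and let $r\ge2$. There are a compact Whitney stratified semialgebraic set $X$, with $r$-connected strata $S_1,\dots,S_n$, and a perversity $p$ satisfying*

$$\overline{S_i}=\bigcup_{j\ge i}S_j,\qquad 0<p(S_{i+1})-p(S_i)<\dim S_i-\dim S_{i+1},\tag{1}$$

*and an equivalence $\mathcal A\simeq \mathrm{Perv}^p(X;\mathbb Q)$ taking $L_i$ to $IC(S_i)$. For $q<r$ it identifies $\mathrm{Ext}^q_{\mathcal A}$ with $\mathrm{Ext}^q$ in the derived category of sheaves on $X$.*

A *duality* on $\mathcal A$ is a linear anti-equivalence $\delta$ with $\delta L_i\cong L_i$ for all $i$, together with an isomorphism $\epsilon:\mathrm{id}\to\delta^2$ satisfying $\delta(\epsilon_M)\epsilon_{\delta M}=\mathrm{id}$. Verdier duality has this form on middle perverse sheaves when the strata are simply connected and even-dimensional. It is the only additional constraint.

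**Theorem B.** *If $\mathcal A$ has a duality, then in Theorem A one can take all strata even-dimensional and $p(S)=-\frac12\dim S$, with the equivalence carrying $\delta$ to Verdier duality.*

**Corollary C.**

1. *A highest weight category over a field $k$ of characteristic zero is the category of perverse $k$-sheaves on a compact stratified space with simply connected strata if and only if it is the scalar extension of a highest weight category over $\mathbb Q$.*
2. *It has such a realization with even-dimensional strata and middle perversity if and only if some such $\mathbb Q$-form has a duality.*
3. *Let $A_0$ be a ring, free of finite rank over $\mathbb Z[1/m]$, with $A_0\otimes\mathbb Q$ split quasi-hereditary. Then one pair $(X,p)$ satisfies $\mathrm{Perv}^p(X;k)\simeq (A_0\otimes k)\text{-mod}$ for all fields $k$ of characteristic zero or of sufficiently large characteristic.*

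In connection with his Problem 1, Treumann asks whether complex geometry imposes further conditions. At the level of categories it does.

**Theorem D.** *There is a highest weight category with duality over $\mathbb Q$, with eleven simple objects, whose complexification is not the category of middle perverse sheaves on any algebraically Whitney stratified complex variety.*

Finally, we settle Treumann's Problem 3.

**Theorem E.** *Over any algebraically closed field there is a stack of type P on $\mathbb{CP}^1$, with three strata, whose category of global objects is not the category of finite-dimensional modules over a finitely presented algebra.*

We do not claim an equivalence of full derived categories in Theorems A and B. The case of an arbitrary highest weight category over $\mathbb F_p$ is left open.

**The method.** We add strata from the open one down. Given a space realizing $L_1,\dots,L_{n-1}$, we multiply it by large spheres and collapse a subset $K$ to a point. We can prescribe the cohomology of $K$ up to errors in very distant degrees, and perverse sheaves do not see these errors.

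For Theorem B we must also prescribe the intersection form of $K$, as in plumbing. For example, let $N\ge4$ be even. Collapsing a factor of $\mathbb S^N\times\mathbb S^N$, which has self-intersection $0$, gives the principal block of category 𝒪 for $\mathfrak{sl}_2$. Collapsing the diagonal, which has self-intersection $2$, gives a semisimple category.

## 2. Models

### Conventions

In §§2–6 coefficients are rational. Derived categories are $\mathbb Q$-linear stable ∞-categories, functors between them are exact and linear, and sheaf operations are derived. Write $\mathcal V$ for the bounded derived category of finite-dimensional vector spaces and $V^*$ for the linear dual.

A *stratified set* is a locally closed semialgebraic set with a finite Whitney stratification by Nash manifolds. We write $D(X)$ for its bounded constructible derived category and $\mathbb D$ for Verdier duality. The object $IC(S)$ restricts to $\mathbb Q[-p(S)]$ on $S$. We freely use semialgebraic triangulation, Thom's isotopy lemma, and the existence of quotients of compact semialgebraic sets by closed semialgebraic equivalence relations [vdD, Ch. 10].

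A recollement $\mathcal V\xrightarrow{i_*}\mathcal D\xrightarrow{j^*}\mathcal D'$ identifies $\mathcal D$ with the category of triples

$$x=(M,\ V,\ v:V\to i^*j_*M),\qquad M\in\mathcal D',\ V\in\mathcal V$$

[L, §A.8]. Here $j^*x=M$, $i^*x=V$ and $i^!x=\mathrm{fib}(v)$. There is a fibre sequence

$$\mathrm{RHom}(i^*x,i^!y)\to\mathrm{RHom}(x,y)\to\mathrm{RHom}(j^*x,j^*y).\tag{2}$$

A highest weight category is $\mathcal A=A\text{-mod}$, where $A$ is a finite-dimensional basic algebra with a complete set of primitive orthogonal idempotents $e_1,\dots,e_n$ satisfying the following condition [CPS, DR1]. Put $J_i=A(e_1+\dots+e_i)A$ and $\bar A=A/J_{i-1}$. Then, for every $i$,

$$e_i\bar Ae_i=k,\qquad \bar Ae_i\otimes_k e_i\bar A\xrightarrow{\ \sim\ }J_i/J_{i-1}.\tag{3}$$

We use the following facts from [CPS, DR1]. The algebra $A$ has finite global dimension. For $A'=(1-e_n)A(1-e_n)$, the quotient $\mathcal A'=A'\text{-mod}$ is a highest weight category. The categories $\mathcal D=D^b(\mathcal A)$ and $\mathcal D'=D^b(\mathcal A')$ form a recollement with $i_*\mathbb Q=L_n$. We denote its gluing functor by

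$$\Lambda=i^*j_*:\mathcal D'\to\mathcal V.$$

### Models and pullback

**Definition 2.1.** Let $r\ge 2$. An *$r$-model* of $\mathcal A$ is a stratified set $X$ with a perversity $p$ and a functor $\Phi:\mathcal D\to D(X)$ such that:

* **(M1)** the strata $S_1,\dots,S_n$ are $r$-connected and satisfy (1);
* **(M2)** $\Phi L_i\cong IC(S_i)$ for all $i$;
* **(M3)** for $x,y\in\mathcal A$, the cone of $\mathrm{RHom}(x,y)\to\mathrm{RHom}(\Phi x,\Phi y)$ lies in degrees $\ge r$.

By (M2), $\Phi$ is t-exact and reaches every simple perverse sheaf. By (M3), it is bijective on $\mathrm{Ext}^q$ for $q<r$, in particular for $q=0,1$. Induction on length shows that it restricts to an equivalence $\mathcal A\simeq\mathrm{Perv}^p(X)$. So Theorem A follows once we construct compact $r$-models for all $r$.

Call $f:Y\to X$ *admissible* if it is a composite of maps of three kinds:

* the projection from a product with an oriented Nash manifold;
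* the inclusion of the zero set of a Nash function having $0$ as a regular value on every stratum;
* an open semialgebraic inclusion.

The strata of $Y$ are the preimages of those of $X$. By local triviality, $f^*$ commutes with both $*$- and $!$-restriction to strata, and $f^!=f^*[d]$ on $D(X)$, where $d$ is the relative dimension.

**Lemma 2.2.** *Let $(X,p,\Phi)$ be an $r$-model, and let $f:Y\to X$ be admissible with all strata of $Y$ nonempty and $r$-connected. Then $(Y,\,p-m,\,f^*\Phi[m])$ is an $r$-model for every integer $m$.*

*Proof.* (M1) is clear, and (M2) follows from the characterization of $IC$ by its restrictions to strata.

Let $\mathcal F,\mathcal G$ be perverse on $X$. Then $\mathrm{RHom}(\mathcal F,\mathcal G)$ has a finite filtration, compatible with $f^*$, with pieces $\mathrm{RHom}(j_S^*\mathcal F,j_S^!\mathcal G)$. The two arguments have constant cohomology sheaves, in degrees $\le p(S)$ and $\ge p(S)$ respectively. So the cone of $f^*$ on $\mathrm{RHom}(\mathcal F,\mathcal G)$ is an iterated extension of complexes

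$$\mathrm{cone}\big(R\Gamma(S,\mathbb Q)\to R\Gamma(f^{-1}S,\mathbb Q)\big)[-q],\qquad q\ge0.$$

These lie in degrees $\ge r$, which gives (M3). ∎

## 3. Realizing functors by cohomology

Let $\mathcal Q$ be the category of functors $\mathcal D'\to\mathcal V$. Since $A'$ has finite global dimension, $\mathcal Q$ is equivalent to the category of bounded complexes of finitely generated projective right $A'$-modules, via $C\mapsto C\otimes_{A'}-$. Define

$$\operatorname{supp}G=\{q: H^qG(M)\ne0\text{ for some }M\in\mathcal A'\}.$$

Testing on simple modules shows that this is the set of degrees in which the minimal complex representing $G$ is nonzero. Call $Z\in\mathcal Q$ *$\ell$-remote* if its support misses $[-\ell,\ell]$.

**Lemma 3.1.**

1. *Objects with disjoint supports have no nonzero morphisms between them.*
2. *An $\ell$-remote object is a sum $Z_-\oplus Z_+$, with supports below $-\ell$ and above $\ell$ respectively.*
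3. *Suppose $\operatorname{supp}G\subset(-\ell,\ell)$. Then any map $G\to G'$ with $\ell$-remote cone splits, as does any map $G'\to G$ with $\ell$-remote fibre.*

*Proof.* The first two statements are clear from minimal complexes. In the third, the connecting morphism vanishes by the first. ∎

In our constructions the algebraic data are fixed first. Integer parameters are then chosen in a stated order, each large compared with all earlier choices. We say *remote* to mean $\ell$-remote for an $\ell$ that can be made arbitrarily large in this way. Maps with remote cone are closed under composition.

**Lemma 3.2.** *Let $B$ be a compact stratified set and $\mathcal E\in D(B)$. There is a constant $c$ such that, for all large $N$, there are a compact semialgebraic set $\tilde K$ of dimension at most $N+c$ and a semialgebraic surjection $g:\tilde K\to B$ with*

$$g_*\mathbb Q\cong\mathbb Q_B\oplus\mathcal E[-N].$$

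*Proof.* Triangulate $B$ compatibly with its strata; simplices are taken closed. A *diagram* $P$ assigns to each simplex $\sigma$ a compact pointed semialgebraic set $P_\sigma$, with functorial pointed semialgebraic maps $P_\tau\to P_\sigma$ for $\sigma\subset\tau$. Gluing the sets $\sigma\times P_\sigma$ along these maps gives a compact semialgebraic set $|P|$ and a map $g:|P|\to B$ with a section. The fibre over an interior point of $\sigma$ is $P_\sigma$. The section splits $g_*\mathbb Q$ as $\mathbb Q_B\oplus C(P)$.

Termwise reduced suspension replaces $C(P)$ by $C(P)[-1]$ and raises the dimension by at most one. So it suffices to show that some shift of $\mathcal E$ has the form $C(P)$.

The complex $\mathcal E$ is represented by a bounded complex of finite sums of the injective cellular sheaves $\mathbb Q_\sigma$ (see [KS, §8.1]). Remove the summands one at a time, starting in the top degree. By induction, it suffices to realize, up to shift, the fibre of a morphism $\varphi:C(P)\to\mathbb Q_\sigma[-q]$, where $C(P)$ is constructible for the triangulation.

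The sheaf $\mathbb Q_\sigma$ is the derived direct image of the constant sheaf on the interior of $\sigma$. Adjunction therefore gives

$$\mathrm{Hom}(C(P),\mathbb Q_\sigma[-q])=\tilde H_q(P_\sigma;\mathbb Q).$$

Rational stable homotopy agrees with rational homology [Se]. Hence, after suspending $P$ and multiplying $\varphi$ by a nonzero integer, its class is represented by a pointed semialgebraic map $\mathbb S^q\to P_\sigma$. For every $\tau\subset\sigma$, attach a cell to $P_\tau$ along $\mathbb S^q\to P_\sigma\to P_\tau$. The resulting diagram $P'$ has $|P'|=|P|\cup(\sigma\times D^{q+1})$, and $C(P')=\mathrm{fib}(\varphi)$. ∎

For a compact model $(B,\Psi)$ of $\mathcal A'$, define $H_B\in\mathcal Q$ by $H_B(M)=R\Gamma(B,\Psi M)$.

**Lemma 3.3.** *Let $G\in\mathcal Q$ and let $(B,\Psi)$ be a compact $R$-model of $\mathcal A'$. There are $\mathcal E\in D(B)$ and a natural map*

$$\tau:R\Gamma(B,\Psi M\otimes\mathcal E)\to G(M)$$

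*whose fibre is $(R-c_G)$-remote, where $c_G$ depends only on $G$. Moreover, every morphism $H_B\to G$ is cup product with a class in $H^0(B,\mathcal E)$, followed by $\tau$.*

*Proof.* Write $G(M)=\mathrm{RHom}(M,E)^*$, where $E\in\mathcal D'$ is the linear dual of the complex representing $G$. Put $\mathcal E=\mathbb D\Psi E$. Then

$$R\Gamma(B,\Psi M\otimes\mathcal E)^*=\mathrm{RHom}(\Psi M,\Psi E).$$

Let $\tau$ be dual to the map induced by $\Psi$. The estimate follows from (M3), applied to the cohomology objects of $E$.

A morphism $H_B\to G$ is dual to a natural transformation $\mathrm{RHom}(-,E)\to\mathrm{RHom}(\Psi-,\omega_B)$. By Yoneda's lemma it comes from an element of $\mathrm{Hom}(\Psi E,\omega_B)=H^0(B,\mathcal E)$. ∎

## 4. Adding a point: proof of Theorem A

If $K$ is a nonempty compact semialgebraic subset of Euclidean space, there is a continuous semialgebraic function $h\ge0$ with zero set $K$ that is Nash off $K$. To obtain one, approximate the distance to $K$, on the complement of $K$, to within half its value [BCR, Theorem 8.8.4].

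Now let $(Y,p,\Psi)$ be a compact $r$-model of $\mathcal A'$ whose smallest stratum $S$ satisfies $0<-p(S)<\dim S$. Let $K\subset Y$ be a compact semialgebraic set that meets every stratum, and does so in codimension at least $r+2$. By general position the strata of $U=Y\setminus K$ are $r$-connected. So $U$ is an $r$-model of $\mathcal A'$ by Lemma 2.2.

The map $y\mapsto(h(y),h(y)y)$ is a Nash embedding off $K$. It identifies

$$X=Y/K=U\sqcup\{\mathrm{pt}\}$$

with a compact semialgebraic set. The Whitney conditions hold automatically for a semialgebraic stratum over a point, so $X$ is a stratified set. With $p(\mathrm{pt})=0$, it satisfies (M1).

Define three objects of $\mathcal Q$:

$$F_K(M)=R\Gamma_K(Y,\Psi M),\qquad G_K(M)=R\Gamma(K,\Psi M),\qquad \Lambda_K(M)=i^*j_*(\Psi M|_U).$$

Here $i$ and $j$ are the inclusions of the point and of $U$ into $X$. Proper base change for $Y\to X$ gives a fibre sequence

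$$F_K\to G_K\to\Lambda_K.\tag{4}$$

**Proposition 4.1.** *Suppose $\Lambda_K\cong\Lambda\oplus Z$, where $Z$ is $\ell$-remote and $\ell\ge r$. Then $X$ is an $r$-model of $\mathcal A$.*

*Proof.* Write $Z=Z_-\oplus Z_+$. Using the description of $\mathcal D$ and $D(X)$ by triples, define

$$\Phi(M,V,v)=\big(\Psi M|_U,\ \ V\oplus Z_-M,\ \ V\oplus Z_-M\xrightarrow{\,v\oplus\mathrm{incl}\,}\Lambda M\oplus ZM\big).\tag{5}$$

Then $\Phi i_*=i_*$, and for $x=(M,V,v)$ we have

$$i^*\Phi x=i^*x\oplus Z_-M,\qquad i^!\Phi x=i^!x\oplus Z_+M[-1].$$

For $a<n$, the complex $i^*L_a$ lies in negative degrees and $i^!L_a$ lies in positive degrees. The same then holds for $\Phi L_a$, so $\Phi L_a=IC(S_a)$. Also $\Phi L_n=i_*\mathbb Q$. This proves (M2).

For (M3), take $x,y\in\mathcal A$ with images $M,M'\in\mathcal A'$, and compare the sequences (2) for $(x,y)$ and $(\Phi x,\Phi y)$. On the third terms the cone lies in degrees $\ge r$, since $U$ is an $r$-model. On the first terms the map is a split inclusion with complement

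$$\mathrm{RHom}(Z_-M,\,i^!\Phi y)\ \oplus\ \mathrm{RHom}(i^*x,\,Z_+M'[-1]).$$

This lies in degrees $>\ell$. ∎

**Proof of Theorem A.** We show by induction on $n$ that compact $r$-models exist for all $r$. For $n=1$ take a point.

For $n>1$, choose parameters $R\ll N\ll d$. Let $(B,\Psi)$ be a compact $R$-model of $\mathcal A'$. Apply Lemma 3.3 with $G=\Lambda$, and then Lemma 3.2, to obtain $g:\tilde K\to B$. Together with an embedding $\tilde K\to\mathbb S^d$, the map $g$ identifies $\tilde K$ with a subset $K$ of $Y=B\times\mathbb S^d$. Make $Y$ a model by Lemma 2.2 with $m=N$. The conditions on $p$ and on the codimension of $K$ hold because $d\gg N\gg0$.

By the projection formula,

$$G_K=H_B[N]\oplus R\Gamma(B,\Psi(-)\otimes\mathcal E).$$

By Lemmas 3.3 and 3.1, this is the sum of $\Lambda$ and a remote object. By Verdier duality,

$$F_K(M)^*=R\Gamma(\tilde K,g^*\mathbb D\Psi M)[d-N],$$

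so $F_K$ is remote. By (4), the composite $\Lambda\to G_K\to\Lambda_K$ has remote cone. It splits by Lemma 3.1, and Proposition 4.1 applies. ∎

## 5. Keeping track of duality

### Pairings

A *pairing* on a stable category is a bifunctor $\langle-,-\rangle$ to $\mathcal V$, exact and linear in each variable, and equivariant for interchange of the variables. Since $2$ is invertible, homotopy fixed points for a group of order two are computed by invariants. Thus homotopy classes of morphisms of pairings are simply the invariant homotopy classes of natural transformations.

A duality on $\mathcal A$ gives a pairing $\langle x,y\rangle=\mathrm{RHom}(x,\delta y)^*$ on $\mathcal D$. Explicitly, $\epsilon$ makes $\mathrm{Hom}(x,\delta y)^*$ symmetric on projective objects, and one extends to complexes with the Koszul sign rule. Replacing $\epsilon$ by $-\epsilon$ changes the sign of the symmetry. On $D(X)$ we use

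$$\langle\mathcal F,\mathcal G\rangle_X=R\Gamma_c(X,\mathcal F\otimes\mathcal G)=\mathrm{RHom}(\mathcal F,\mathbb D\mathcal G)^*.$$

**Definition 5.1.** A *self-dual $r$-model* is an $r$-model with even-dimensional strata and middle perversity, together with a morphism of pairings

$$\beta:\langle\Phi x,\Phi y\rangle_X\to\langle x,y\rangle$$

whose adjoint $\hat\beta:\Phi\delta y\to\mathbb D\Phi y$ is an isomorphism. Here $\hat\beta=\beta^*(\mathrm{id}_{\delta y})$. We allow either $\epsilon$ or $-\epsilon$ to be used on the right, and say accordingly that the model has *sign* $+$ or $-$.

Suppose that in Lemma 2.2 the model is self-dual and $f$ has relative dimension $2m$. Composing $\beta$ with the trace $f_!f^*[2m]\to\mathrm{id}$ makes $Y$ self-dual, because $f^*[m]$ commutes with $\mathbb D$. The sign is multiplied by $(-1)^m$.

The complex $\langle L_n,L_n\rangle$ is one-dimensional and lies in degree zero. Replacing $\epsilon$ by $-\epsilon$ if necessary, we identify it with $\mathbb Q$ with trivial symmetry. The duality descends to a duality $\delta'$ on $\mathcal A'$, whose pairing is $\langle M,M'\rangle'=\langle j_!M,j_!M'\rangle$.

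For $G\in\mathcal Q$ put $G^\dagger(M)=G(\delta'M)^*$. This is a duality on $\mathcal Q$, and $\operatorname{supp}G^\dagger=-\operatorname{supp}G$. By Yoneda's lemma, natural maps $F(M)\otimes G(M')\to\langle M,M'\rangle'$ correspond to morphisms $F\to G^\dagger$. A *form* on $F$ is a symmetric such map with $G=F$, or equivalently a self-adjoint morphism $F\to F^\dagger$. It may be degenerate. An *odd form* is defined in the same way with values in $\langle-,-\rangle'[1]$.

### Gluing pairings

Since $\langle j_!M,L_n\rangle=0$, the triangles $j_!j^*x\to x\to i_*i^*x$ give a fibre sequence of pairings

$$\langle j^*x,j^*y\rangle'\to\langle x,y\rangle\to i^*x\otimes i^*y.$$

Its connecting map, evaluated on $j_*M$ and $j_*M'$, is an odd form $\theta$ on $\Lambda$. Naturality for the units $x\to j_*j^*x$ shows that, for $x=(M,V,v)$ and $y=(M',V',v')$,

$$\langle x,y\rangle=\mathrm{fib}\Big(V\otimes V'\xrightarrow{v\otimes v'}\Lambda M\otimes\Lambda M'\xrightarrow{\ \theta\ }\langle M,M'\rangle'[1]\Big).\tag{6}$$

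The form $\theta$ is nondegenerate. Indeed, it is induced by $i_*\Lambda M[-1]=i_*i^!j_!M\to j_!M$. So its adjoint is, up to sign, the isomorphism

$$\Lambda\delta'M'[-1]=i^!j_!\delta'M'=i^!\delta j_*M'=(\Lambda M')^*.$$

The derivation of (6) applies equally to $D(X)$ for $X=U\sqcup\{\mathrm{pt}\}$. There the connecting map is cup product followed by the boundary map

$$i^*j_*(\mathcal F\otimes\mathcal G)\to R\Gamma_c(U,\mathcal F\otimes\mathcal G)[1].$$

For the rest of this section, let $Y\supset K$ be as in §4, with $Y$ self-dual of sign $+$. Composing this connecting map with $\beta_U[1]$ gives an odd form $\theta_K$ on $\Lambda_K$.

**Proposition 5.2.** *In Proposition 4.1, suppose also that $\operatorname{supp}\Lambda\subset[-\ell,\ell]$ and that $\theta_K$ restricts to $\theta$ on $\Lambda$. Then $X$ is a self-dual $r$-model of $\mathcal A$.*

*Proof.* The support of $Z_-$ is disjoint from those of $\Lambda^\dagger[1]\cong\Lambda$ and $Z_-^\dagger[1]$. By Lemma 3.1, the restriction of $\theta_K$ to $\Lambda\oplus Z_-$ is therefore $\theta\oplus0$.

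Compute $\langle\Phi x,\Phi y\rangle_X$ from (5) and the analogue of (6) on $X$. The projection

$$(V\oplus Z_-M)\otimes(V'\oplus Z_-M')\to V\otimes V'$$

and the map $\beta_U[1]$ commute, up to an equivariant homotopy, with the connecting maps. Taking fibres gives a morphism of pairings $\beta:\langle\Phi x,\Phi y\rangle_X\to\langle x,y\rangle$.

Its adjoint restricts to $\hat\beta_U$ on $U$, and $\beta$ is the identity of $\mathbb Q$ on $(L_n,L_n)$. So on each simple object $\hat\beta$ is a nonzero map between simple perverse sheaves. Hence $\hat\beta$ is an isomorphism on all of $\mathcal D$. ∎

### From odd forms to intersection forms

We use Ranicki's *algebraic Thom construction* [R, §3], in the form proved for stable ∞-categories with duality in [C+, §2.4].

A *Lagrangian* for a nondegenerate odd form $(\Lambda,\theta)$ is a map $G\to\Lambda$, with a nullhomotopy of $\theta|_G$, such that the induced map from $F=\mathrm{fib}(G\to\Lambda)$ to $G^\dagger$ is an isomorphism. The restriction of $\theta$ to $F$ then has two nullhomotopies, whose difference is a form $t$ on $F$. The theorem says:

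> This construction is a bijection from equivalence classes of nondegenerate odd forms with a Lagrangian to isometry classes of arbitrary forms $(F,t)$.

Write $(\Lambda,\theta)=\partial(F,t)$. The underlying object of $\partial(F,t)$ is $\mathrm{cone}(t:F\to F^\dagger)$, and $\partial$ preserves orthogonal sums.

**Lemma 5.3.** *Every nondegenerate odd form $(\Lambda,\theta)$ in $\mathcal Q$ is isometric to some $\partial(F,t)$.*

*Proof.* Represent $\Lambda$ by a minimal complex, and let $G$ be the subcomplex of terms in degrees $\ge0$. Then $G^\dagger[1]$ is supported in degrees $\le-1$, so $\theta|_G$ is nullhomotopic.

On a simple module all differentials of a minimal complex vanish. So, on simple modules, the induced map $\Lambda/G\to G^\dagger[1]$ is the negative-degree part of the isomorphism $\Lambda\to\Lambda^\dagger[1]$. Thus $G$ is a Lagrangian. ∎

Cup product followed by $\beta_Y$ is a form $\kappa_Y$ on $H_Y$, nondegenerate by Verdier duality. Let $t_K$ be its pullback along $F_K\to H_Y$. This is the *intersection form* of $K$. Verdier duality identifies $F_K$ with $G_K^\dagger$, and $F_K\to H_Y$ with the adjoint of the restriction map $\mathrm{res}:H_Y\to G_K$. Hence

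$$t_K=\mathrm{res}\circ\kappa_Y^{-1}\circ\mathrm{res}^\dagger:\ G_K^\dagger\to G_K.\tag{7}$$

**Lemma 5.4.** *We have $(\Lambda_K,\theta_K)\cong\partial(F_K,t_K)$, up to a universal sign which we absorb into the definition of $\partial$.*

*Proof.* Let $\tilde\jmath:U\to Y$ be the inclusion. The following cartesian square is compatible with cup products:

$$\begin{array}{ccc}R\Gamma(Y,\mathcal F)&\to&R\Gamma(U,\mathcal F)\\ \downarrow&&\downarrow\\ R\Gamma(K,\mathcal F)&\to&R\Gamma(K,\tilde\jmath_*\tilde\jmath^*\mathcal F).\end{array}$$

Both rows have fibre $R\Gamma_K(Y,\mathcal F)$. Take $\mathcal F=\Psi M\otimes\Psi M'$. The composite

$$R\Gamma_K(Y,\mathcal F)\to R\Gamma(Y,\mathcal F)\xrightarrow{\beta_Y}\langle M,M'\rangle'$$

determines compatible maps from the two rows to the arrow $0\to\langle M,M'\rangle'[1]$. Composing with cup products, the bottom row gives an odd form on $\Lambda_K$ and a nullhomotopy of its restriction to $G_K$.

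Up to sign, this odd form is $\theta_K$. Indeed, there are two maps from the lower right corner to $R\Gamma(Y,\mathcal F)[1]$, through $R\Gamma_K(Y,\mathcal F)[1]$ and through $R\Gamma_c(U,\mathcal F)[1]$. Up to sign, both are the Mayer–Vietoris boundary of the square.

The induced map $F_K\to G_K^\dagger$ is the Verdier duality isomorphism, so $G_K$ is a Lagrangian. The associated form on $F_K$ can be computed in the top row. There it is cup product in $Y$ followed by $\beta_Y$, which is $t_K$. ∎

## 6. Proof of Theorem B

It remains to realize an arbitrary form as an intersection form, up to remote errors. By (7), an intersection form factors through the cohomology of the ambient space. So we first make that cohomology large enough.

**Proposition 6.1.** *Suppose $\mathcal A'$ has compact self-dual $R$-models, of either sign, for all $R$. Let $G\in\mathcal Q$. Then for all large $R$ there is a compact self-dual $R$-model $B$ of sign $+$ such that $G$ is a direct summand of $H_B$.*

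*Proof.* Start with a compact self-dual $R$-model $(X',\Psi)$. By Lemmas 3.1–3.3 there are an integer $N$ and a map $g:K_0\to X'$ such that $G[-N]$ is a summand of $R\Gamma(K_0,g^*\Psi-)$. Embed $K_0$ over $X'$ in $B_0=X'\times\mathbb S^d$, with $d>R$.

*Step 1: thickening $K_0$.* We claim there is a polynomial $\rho$, with $|\rho|<1$ on $B_0$ and with $0$ a regular value on every stratum, such that $W=\{\rho\le0\}\subset B_0$ satisfies

$$R\Gamma(W,-)\cong R\Gamma(K_0,-)\quad\text{on }D(B_0).$$

Take $h$ for $K_0$ as in §4, and $\varepsilon>0$ so small that $(0,\varepsilon]$ contains no critical value of $h$ on any stratum. By the isotopy lemma, the sets $\{h\le\varepsilon'\}$ for $0<\varepsilon'\le\varepsilon$ all have the same cohomology. Letting $\varepsilon'\to0$ shows that it is the cohomology of $K_0$. Now smooth $h-\varepsilon$ near $K_0$, approximate it in the $C^1$ norm by a polynomial, and rescale. This moves the sublevel set by a stratum-preserving isotopy, which proves the claim.

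*Step 2: a hypersurface.* Choose a large integer $b$ and put $a=b+2N-d$. Define

$$B=\big\{(x,u,v)\in B_0\times\mathbb R^{a+1}\times\mathbb R^b:\ (|u|^2+\rho(x))(|u|^2-1)+|v|^2=0\big\}.$$

This set is compact. The equation is regular on every stratum: differentiate in $v$ if $v\neq0$, in $u$ if $v=0$ and $u\ne0$, and in $x$ if $u=v=0$.

The fibre of $f:B\to B_0$ over $x$ is

* $\mathbb S^{a+b}$ if $\rho(x)>0$;
* $\mathbb S^a\times\mathbb S^b$ if $\rho(x)<0$;
* $(\mathbb S^a\times\mathbb S^b)/(\mathbb S^a\times\mathrm{pt})$ if $\rho(x)=0$.

For large $b$ all three are $R$-connected. A proper semialgebraic surjection with $R$-connected fibres induces isomorphisms on $\pi_q$ for $q\le R$ [Sm]. So the strata of $B$ are $R$-connected.

The map $B\to X'$ is admissible of relative dimension $d+a+b=2(N+b)$. Thus $B$ is a self-dual $R$-model, with shift $m=N+b$. We choose the parity of $b$ to make its sign $+$.

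*Step 3: the summand.* Let

$$\Omega=\{(x,u):-\rho(x)<|u|^2<1\}\subset B_0\times\mathbb R^{a+1}.$$

The projection $B\to B_0\times\mathbb R^{a+1}$ is a trivial $\mathbb S^{b-1}$-bundle over $\Omega$, and its other fibres have at most one point. A reflection in $v$ acts on the direct image of $\mathbb Q_B$, with anti-invariant summand $\mathbb Q_\Omega[1-b]$.

The complement of $\Omega$ in $B_0\times\{|u|<1\}$ is a family of closed balls over $W$. So, for the projection $\mathrm{pr}$ to $B_0$, there is a triangle

$$\mathrm{pr}_!\mathbb Q_\Omega\to\mathbb Q_{B_0}[-a-1]\to\mathbb Q_W.$$

A reflection in $u$ acts by $-1$ on the middle term and trivially on the last. The invariant summand of the first term is therefore $\mathbb Q_W[-1]$.

It follows that $\mathbb Q_W[-b]$ is a summand of $f_*\mathbb Q_B$. By the projection formula and Step 1, $H_B$ has the summand $G[-N-b+m]=G$. ∎

**Proof of Theorem B.** We show by induction on $n$ that compact self-dual $r$-models, of some sign, exist for all $r$. For $n=1$ take a point.

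Let $n>1$, and normalize $\epsilon$ as in §5. By Lemma 5.3 write $(\Lambda,\theta)=\partial(F,t)$, and put $G=F^\dagger$. We choose parameters $R\ll N$, with $N$ even.

*Step 1: factoring the form.* Take $(B,\Psi)$ from Proposition 6.1, with maps $\iota:G\to H_B$ and $\pi:H_B\to G$ satisfying $\pi\iota=1$. Write $\kappa=\kappa_B$ and define two maps $H_B\to G$ by

$$\alpha_1=\pi,\qquad \alpha_2=\tfrac12\,t\,\iota^\dagger\kappa.$$

Then $\alpha_2\kappa^{-1}\alpha_1^\dagger=t/2$. Adding the adjoint equation gives

$$\alpha_1\kappa^{-1}\alpha_2^\dagger+\alpha_2\kappa^{-1}\alpha_1^\dagger=t.\tag{8}$$

Lemma 3.3 provides $\mathcal E$, the map $\tau$, and classes $a_1,a_2\in H^0(B,\mathcal E)$ inducing $\alpha_1,\alpha_2$. Lemma 3.2 provides $g:\tilde K\to B$ with $\dim\tilde K\le N+c$, where $c$ is independent of $N$. We regard $a_1,a_2$ as elements of $H^N(\tilde K;\mathbb Q)$.

*Step 2: constructing $K$.* For a finite complex of dimension at most $2N-2$, the map from $N$th cohomotopy to $N$th cohomology is a rational isomorphism [Se, Ch. V]. So there are an integer $\lambda>0$ and a map

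$$u:\tilde K\to\mathbb S^N\times\mathbb S^N\quad\text{with}\quad u^*z_1=\lambda a_1,\quad u^*z_2=\lambda a_2,$$

where $z_1,z_2$ are the standard generators of $H^N$.

Triangulate source and target semialgebraically. By general position [RS, Theorem 5.4], we may take $u$ piecewise linear and finite-to-one, with its multiple points contained in a subpolyhedron of dimension at most $2(N+c)-2N=2c$.

Let $Y=B\times\mathbb S^N\times\mathbb S^N$. It is a self-dual model with shift $N$, and has sign $+$ because $N$ is even. Let $K\subset Y$ be the image of $q=(g,u)$. It meets every stratum, in codimension at least $N-c$.

*Step 3: the cohomology of $K$.* Let $\varpi$ be the composite

$$G_K\xrightarrow{\,q^*\,}R\Gamma(\tilde K,g^*\Psi-)[N]=H_B[N]\oplus R\Gamma(B,\Psi(-)\otimes\mathcal E)\xrightarrow{(0,\ \tau/\lambda)}G.$$

The cone of $\mathbb Q_K\to q_*\mathbb Q$ is a sheaf supported in dimension at most $2c$. For $M\in\mathcal A'$, the cohomology sheaves of $\Psi M$ lie in degrees $\le0$. So the cone of $q^*$ is supported in degrees $\le2c-N$, and is remote. The second map also has remote cone, by Lemma 3.3. Hence $\varpi$ has remote cone, and so does $\varpi^\dagger:F\to F_K$.

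*Step 4: the intersection form of $K$.* By the Künneth formula,

$$H_Y=H_B[N]\oplus H_Bz_1\oplus H_Bz_2\oplus H_B[-N].$$

The two middle summands are orthogonal to the outer ones, and $\kappa_Y$ restricts to them as $\begin{pmatrix}0&\kappa\\ \kappa&0\end{pmatrix}$. The map $\varpi\circ\mathrm{res}:H_Y\to G$ vanishes on the outer summands by Lemma 3.1. By construction it is $\alpha_i$ on $H_Bz_i$. So (7) and (8) give

$$\varpi\,t_K\,\varpi^\dagger=t.$$

*Step 5: conclusion.* By Lemma 3.1, $\varpi^\dagger$ splits, with remote complement $Z'$. The cross terms of $t_K$ between $F$ and $Z'$ vanish by the same lemma. Thus

$$(F_K,t_K)\cong(F,t)\perp(Z',t')$$

for some form $t'$. By Lemma 5.4,

$$(\Lambda_K,\theta_K)\cong(\Lambda,\theta)\perp\partial(Z',t').$$

The last summand is the cone of a map $Z'\to Z'^\dagger$, so it is remote. By Proposition 5.2, $Y/K$ is a compact self-dual $r$-model of $\mathcal A$. ∎

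## 7. Other fields: proof of Corollary C

For part 3, let $(X,p,\Phi)$ be a compact model for $A=A_0\otimes\mathbb Q$, and triangulate $X$. Then $\Phi=\mathcal P\otimes^L_A-$ for a bounded complex $\mathcal P$ of finite-dimensional cellular sheaves of right $A$-modules.

After inverting finitely many primes, $\mathcal P$, the simple modules and their finite projective resolutions are defined over a ring $\mathbb Z[1/m']$. We may also assume that these modules specialize to all the simple modules of $A_0\otimes k$, for every field $k$ over this ring.

Constructibility of $\mathcal P$, the stalk and costalk conditions in (M2), and (M3) for pairs of simple modules are conditions on the cohomology of finitely many perfect complexes. The formation of these complexes commutes with base change. After enlarging $m'$, their cohomology groups are free. The conditions then hold over every such $k$, and the argument following Definition 2.1 gives the equivalence. This proves part 3. Together with Theorems A and B, it also proves sufficiency in parts 1 and 2.

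Conversely, let $X$ be compact with simply connected strata. By [CW1], $\mathrm{Perv}^p(X;\mathbb Q)$ has a projective generator $P$, which we take basic. Scalar extension commutes with $\mathrm{Hom}$ and $\mathrm{Ext}^1$, and the simple objects over $k$ are the $IC(S)\otimes k$. So $P\otimes k$ is a projective generator of $\mathrm{Perv}^p(X;k)$, with endomorphism algebra $\mathrm{End}(P)\otimes k$. Condition (3) descends from $k$ to $\mathbb Q$, so $\mathrm{Perv}^p(X;\mathbb Q)$ is the required $\mathbb Q$-form. In part 2 it carries Verdier duality. ∎

## 8. Complex varieties: proof of Theorem D

The obstruction is the familiar grading by weights; compare [BGS, §4].

**Lemma 8.1.** *Suppose the middle perverse $\mathbb C$-sheaves on an algebraically Whitney stratified complex variety form the category $A\text{-mod}$, where $A$ is finite-dimensional and basic with primitive idempotents $e_i$. Then $A$ has a nonnegative grading with degree zero part $\bigoplus\mathbb Ce_i$.*

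*Proof.* Each stratum has only finitely many irreducible local systems. These have finite monodromy. Indeed, an infinite finitely generated linear group is residually finite, and so has infinitely many irreducible representations.

Identify $\mathbb C$ with $\overline{\mathbb Q}_\ell$. By [BBD, §6.1], the category is equivalent to the Serre subcategory generated by the corresponding intersection complexes $L_i$ on a variety over $\overline{\mathbb F}_q$. After enlarging $q$, these descend to pure perverse sheaves of weight zero [BBD, 5.3.2]. Frobenius is then an autoequivalence fixing the $L_i$, and its weights on $\mathrm{Ext}^1(L_i,L_j)$ are at least $1$ [BBD, 5.1.15].

Lifting the isomorphisms $\mathrm{Fr}^*L_i\cong L_i$ to projective covers gives an automorphism of $A$ fixing the $e_i$. Let $J$ be the radical. Since $J/J^2$ is dual to $\bigoplus\mathrm{Ext}^1(L_i,L_j)$, this automorphism or its inverse has positive weights on $J/J^2$, and hence on $J$. Grade $A$ by weight. ∎

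Let $C$ be the endomorphism algebra of the $\mathbb Q[x]$-module $\bigoplus_{i=1}^3\mathbb Q[x]/(x^i)$. This Auslander algebra is quasi-hereditary [DR1]. It has an anti-involution fixing the three projections: take adjoints for symmetric forms on the summands that make $x$ self-adjoint. The algebra $C\otimes C$ has the same properties, using the lexicographic order.

Let $e\in C\otimes C$ be the tensor square of the projection onto $\mathbb Q[x]/(x^3)$. Then

$$e(C\otimes C)e=\mathcal O:=\mathbb Q[x,y]/(x^3,y^3),$$

and the involution is trivial on $\mathcal O$. The ideals $(x)$ and $(y)$ each have the form $e(C\otimes C)e'(C\otimes C)e$ for a primitive idempotent $e'$.

We now use a special case of the construction in [DR2]. Given a quasi-hereditary algebra $A$, an idempotent $e$ and an element $f$ in the radical of $eAe$, adjoin a vertex $e_0$ and arrows $\xi=e\xi e_0$ and $\eta=e_0\eta e$, with the relation $\xi\eta=f$. The result is

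$$A[f]=A\oplus Ae\xi\oplus\eta eA\oplus\eta eAe\xi\oplus\mathbb Qe_0.$$

Put $e_0$ last in the order. The last layer in (3) is $\mathbb Q$, and the earlier layers are

$$(A\oplus\eta eA)\otimes_A(J_i/J_{i-1})\otimes_A(A\oplus Ae\xi),$$

because the outer factors are projective. So (3) holds for $A[f]$. An anti-involution fixing $e$ and $f$ extends by interchanging $\xi$ and $\eta$.

Take

$$A=(C\otimes C)[x+y][x+y+x^2].$$

Its module category is a highest weight category with duality and has eleven simple objects. We have $eAe=\mathcal O$, and each of the ideals

$$(x),\qquad(y),\qquad(x+y),\qquad(x+y+x^2)$$

has the form $eAe'Ae$ for one of the primitive idempotents $e'$.

Suppose $A\otimes\mathbb C$ were graded as in Lemma 8.1. Then these four ideals would be homogeneous in $\mathcal O\otimes\mathbb C$. Let $\mathfrak m$ be the maximal ideal. The first three ideals give three distinct homogeneous lines in the plane $\mathfrak m/\mathfrak m^2$, so this plane lies in a single degree $w>0$. There is then a unique element of degree $w$ congruent to $x+y$ modulo $\mathfrak m^2$. It lies in both of the last two ideals and generates each of them. Hence $x^2\in(x+y)$, which is false because $\mathcal O/(x+y)=\mathbb Q[x]/(x^3)$. ∎

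## 9. Stacks of type P: proof of Theorem E

Let $\mathbb F$ be algebraically closed. A *stack of type P* [T, Definition 1.1] is a constructible $\mathbb F$-linear abelian stack with three properties:

1. Its stalks are length categories with finite-dimensional $\mathrm{Hom}$ and $\mathrm{Ext}^1$.
2. The stalk at a point has a unique simple object $s$ supported on the stratum of that point, and $\mathrm{Ext}^1(s,s)=\mathrm{Ext}^2(s,s)=0$.
3. Over any open set, restriction to the complement of a closed union of strata is the Serre quotient by the objects supported on that union.

Stratify $\mathbb{CP}^1$ by $0$, $\infty$ and $\mathbb C^\times$. Fix distinct elements $\lambda_2,\lambda_3,\dots\in\mathbb F^\times$ and a set $I\subset\{2,3,\dots\}$. For a finite-rank local system $L$ on a punctured neighbourhood of $0$, let $\psi_\lambda L$ be the generalized $\lambda$-eigenspace of monodromy on sections over a short interval $(0,\varepsilon)$. Put

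$$G_I(L)=\bigoplus_{m\in I}(\psi_{\lambda_m}L)^{\oplus m}.$$

This is an exact functor to finite-dimensional vector spaces, and it depends only on the germ of $L$ at $0$.

Define $\mathcal C_I(U)$ to be the category whose objects consist of:

* a finite-rank local system $L$ on $U\cap\mathbb C^\times$;
* if $0\in U$, a finite-dimensional space $V_0$ with a linear map $V_0\to G_I(L)$;
* if $\infty\in U$, a finite-dimensional space $V_\infty$.

These data glue, so $\mathcal C_I$ is a constructible abelian stack.

Its simple global objects are the skyscrapers $s_0$ and $s_\infty$ and the rank one local systems $L_\lambda$. From the definition,

$$\mathrm{Ext}^1(s_0,L_\lambda)=G_I(L_\lambda),\qquad \mathrm{Ext}^1(L_\lambda,L_\lambda)=\mathbb F,$$

and all other $\mathrm{Ext}^1$ groups between simple objects vanish. The same computation in the stalks gives property 1. The skyscrapers are injective, which gives property 2. Restriction away from either or both points is exact and has a fully faithful left adjoint, obtained by setting the missing vector spaces to zero. This gives property 3. So $\mathcal C_I$ is of type P.

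For an abelian category $\mathcal B$, let $\Sigma(\mathcal B)$ be the set of dimensions of $\mathrm{Ext}^1$ groups between its simple objects. We have shown that

$$\Sigma\big(\mathcal C_I(\mathbb{CP}^1)\big)=I\cup\{0,1\}.$$

On the other hand, only countably many sets $\Sigma(R\text{-mod})$ occur for finitely presented $\mathbb F$-algebras $R$. A presentation involves finitely many scalars, and applying an automorphism of $\mathbb F$ to them does not change $\Sigma$. The $\mathrm{Aut}(\mathbb F)$-orbit of a finite tuple is determined by its ideal of relations over the prime field, and there are only countably many such ideals.

Hence, for all but countably many of the uncountably many sets $I$, the category $\mathcal C_I(\mathbb{CP}^1)$ is not the category of finite-dimensional modules over a finitely presented algebra. ∎

## References

[BB] A. Bodzenta, A. Bondal, *Highest weight categories via pairs of dual exceptional sequences*, arXiv:2601.22004.

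[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[BGS] A. Beilinson, V. Ginzburg, W. Soergel, *Koszul duality patterns in representation theory*, J. Amer. Math. Soc. 9 (1996).

[C+] B. Calmès, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi, D. Nardin, T. Nikolaus, W. Steimle, *Hermitian K-theory for stable ∞-categories I: Foundations*, Selecta Math. 29 (2023).

[CPS] E. Cline, B. Parshall, L. Scott, *Finite-dimensional algebras and highest weight categories*, J. Reine Angew. Math. 391 (1988).

[CW1] A. Cipriani, J. Woolf, *When are there enough projective perverse sheaves?*, Glasgow Math. J. 64 (2022).

[CW2] A. Cipriani, J. Woolf, *Faithful perversities*, arXiv:2604.25465.

[DR1] V. Dlab, C. M. Ringel, *Quasi-hereditary algebras*, Illinois J. Math. 33 (1989).

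[DR2] V. Dlab, C. M. Ringel, *A construction for quasi-hereditary algebras*, Compositio Math. 70 (1989).

[GMV] S. Gelfand, R. MacPherson, K. Vilonen, *Perverse sheaves and quivers*, Duke Math. J. 83 (1996).

[KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

[L] J. Lurie, *Higher Algebra*, 2017.

[MiV] R. Mirollo, K. Vilonen, *Bernstein–Gelfand–Gelfand reciprocity on perverse sheaves*, Ann. Sci. École Norm. Sup. 20 (1987).

[MV] R. MacPherson, K. Vilonen, *Elementary construction of perverse sheaves*, Invent. Math. 84 (1986).

[PS] B. Parshall, L. Scott, *Derived categories, quasi-hereditary algebras, and algebraic groups*, Carleton Univ. Math. Notes 3 (1988).

[R] A. Ranicki, *The algebraic theory of surgery I*, Proc. London Math. Soc. 40 (1980).

[RS] C. Rourke, B. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.

[Se] J.-P. Serre, *Groupes d'homotopie et classes de groupes abéliens*, Ann. of Math. 58 (1953).

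[Sm] S. Smale, *A Vietoris mapping theorem for homotopy*, Proc. Amer. Math. Soc. 8 (1957).

[T] D. Treumann, *Stacks similar to the stack of perverse sheaves*, Trans. Amer. Math. Soc. 362 (2010); numbering as in arXiv:0801.3016.

[V] K. Vilonen, *Perverse sheaves and finite-dimensional algebras*, Trans. Amer. Math. Soc. 341 (1994).

[vdD] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.
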